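\documentclass[a4paper, oneside]{amsart}

\usepackage[a4paper]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amssymb, mathtools, tikz}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclarePairedDelimiterX{\ip}[2]{\langle}{\rangle}{#1,#2}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
\newcommand{\C}{\mathbb{C}}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\realpart}{Re}
\DeclareMathOperator{\SF}{sf}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\APSindex}{Ind_{APS}}

\title[A short proof of the domain-wall formula]{A short proof of the domain-wall formula for the Atiyah-Patodi-Singer index}
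\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  We give a short proof of the theorem of Fukaya, Furuta, Matsuo, Onogi, Yamaguchi, and Yamashita that computes the Atiyah-Patodi-Singer index from the eta invariant of a \emph{domain-wall fermion Dirac operator}.
  We deform the condition of continuity across the wall into the Atiyah-Patodi-Singer boundary condition, and an integration by parts shows that the domain-wall operator stays invertible on the way.
  The argument takes place on the given compact manifold and uses no index theorem, excision theorem, or gluing formula.
  It also shows that the formula holds as soon as the mass exceeds the reciprocal of the spectral gap of the boundary operator.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

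The Atiyah-Patodi-Singer index~\cite{APS1} is defined by a massless operator and a non-local boundary condition.
It nevertheless governs the anomalies of topological insulators~\cite{Witten16}, whose fermions are massive and obey local equations.
Fukaya, Onogi, and Yamaguchi~\cite{FOY} accounted for this by rewriting the index, in a flat four-dimensional model, in terms of an operator on a closed manifold whose mass changes sign across a hypersurface, the \emph{domain wall}.

The general formula is due to Fukaya, Furuta, Matsuo, Onogi, Yamaguchi, and Yamashita~\cite[Theorem 12]{FFMOYY}.
They compute in two ways the index of an operator on a cylinder of one dimension higher, which requires an excision theorem on non-compact manifolds, a product formula, a bent embedding with a change of metric, and the Atiyah-Patodi-Singer index theorem on the cylinder.
Zhu~\cite{Zhu} gave a second proof for doubled manifolds, which allows the boundary operator to have a kernel; it rests on an asymptotic gluing formula for eta invariants in the adiabatic limit.
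Aoki et al.~\cite{AFFFMOY} use the spectral flow version of the formula and, starting from the cylinder argument, extend it to collars that are not products.

In this paper, we will prove the theorem of~\cite{FFMOYY}, under its original hypotheses, by a single homotopy.
Apart from basic facts about Sobolev spaces and elliptic operators on closed manifolds, we quote only the formal properties of spectral flow and the variational formula for the eta invariant of smooth operators on a closed manifold.
The latter is already needed in~\cite{FFMOYY} to define the terms of the formula.

Let us describe the setting.
Throughout, $X$ is a closed oriented Riemannian manifold of even dimension, and $S = S_+ \oplus S_-$ is a hermitian bundle with grading operator $\Gamma_S$.
We are given a formally self-adjoint elliptic differential operator $D$ of order one on $S$ with $D\Gamma_S = -\Gamma_S D$.
A hypersurface $Y$ cuts $X$ into compact manifolds $X_+$ and $X_-$, each with boundary $Y$.
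It has a product collar $(-4,4) \times Y$, whose first coordinate $u$ is non-negative exactly on $X_+$.
Over the collar, $S$ is identified isometrically with $\C^2 \otimes E$ for a hermitian bundle $E$ on $Y$, and
\[
  \Gamma_S = \Gamma \otimes 1, \qquad D = c \otimes \partial_u + \epsilon \otimes A,
\]
where
\[
  c = \begin{pmatrix}0 & 1 \\ -1 & 0\end{pmatrix}, \qquad
  \epsilon = \begin{pmatrix}0 & 1 \\ 1 & 0\end{pmatrix}, \qquad
  \Gamma = \begin{pmatrix}1 & 0 \\ 0 & -1\end{pmatrix}
\]
and $A$ is a self-adjoint elliptic operator on $Y$.
As in~\cite{FFMOYY}, we require $\Ker A = \{0\}$, and we write $\lambda_A > 0$ for the least eigenvalue of $\abs{A}$.

Put $B := \Gamma \otimes A$ and $J := B\abs{B}^{-1}$.
Since $D = c(\partial_u - B)$ on the collar, the Atiyah-Patodi-Singer boundary condition on $X_+$ is $J\phi|_Y = \phi|_Y$, and the index is\footnote{If $P_A$ is the positive spectral projection of $A$, the condition reads $(1-P_A)\phi|_Y = 0$ on $S_+$ and $P_A\phi|_Y = 0$ on $S_-$. The introduction of~\cite{FFMOYY} writes $P_A$ for both chiralities. The index in the proof there is the $L^2$-index on $X_+$ with a cylindrical end attached, which is~\eqref{eq: index} by~\cite[Proposition 3.11]{APS1}.}
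\begin{equation}\label{eq: index}
  \APSindex(D|_{X_+}) := \tr \big( \Gamma_S|_K \big), \qquad
  K := \big\{ \phi \in C^{\infty}(X_+;S) \bigm| D\phi = 0,\ J\phi|_Y = \phi|_Y \big\}.
\end{equation}
Let $\kappa$ be the function equal to $\pm 1$ on $X_{\pm} \setminus Y$.
The formula to be proved is
\begin{equation}\label{eq: main}
  \APSindex(D|_{X_+}) = \frac{\eta(D + m\kappa\Gamma_S) - \eta(D - m\Gamma_S)}{2}
\end{equation}
for all sufficiently large $m$.
We will obtain it for every $m > 1/\lambda_A$ in Theorem~\ref{theorem: main}.

It is instructive to look first at the case without a wall, $X = X_+$.
In even dimensions, the right-hand side of~\eqref{eq: main} is then the spectral flow of $D + tm\Gamma_S$ for $-1 \le t \le 1$.
Since $(D + tm\Gamma_S)^2 = D^2 + t^2m^2$, eigenvalues can cross zero only on $\Ker D$.
There the operator is $tm\Gamma_S$, so the spectral flow is $\Ind(D)$.

The same computation would prove~\eqref{eq: main} if the two sides of the wall were decoupled by the Atiyah-Patodi-Singer boundary condition.
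We therefore join $D$ to the decoupled operator through operators $D_r$, $0 \le r \le 1$, defined by \emph{transmission conditions} on $Y$.
Let $\kappa_t$ be equal to $t$ on $X_+$ and to $-1$ on $X_-$, and consider the square of operators $D_r + m\kappa_t\Gamma_S$.
\begin{center}
  \begin{tikzpicture}
    \draw [thick, ->] (0,0) -- node [below]{$r = 0$: eta invariants} (6,0);
    \draw [thick, ->] (0,2) -- node [above]{$r = 1$: $\APSindex(D|_{X_+})$} (6,2);
    \draw [dashed] (0,0) -- node [left, align=right]{$t = -1$\\ invertible} (0,2);
    \draw [dashed] (6,0) -- node [right, align=left]{$t = 1$\\ invertible} (6,2);
    \node at (3,1) {$D_r + m\kappa_t\Gamma_S$};
  \end{tikzpicture}
\end{center}
The spectral flows along the horizontal edges are the two sides of~\eqref{eq: main}.
They agree because the vertical edges consist of invertible operators.
Only the right edge requires an argument, which is Proposition~\ref{proposition: no zero modes}.

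The deformation itself is classical.
It goes back to Vishik~\cite{Vishik}, and was applied to the gluing of eta invariants by Br\"uning and Lesch~\cite{BL} and by Kirk and Lesch~\cite{KL}; see also the splitting theorem for the index in~\cite[Theorem 8.17]{BB}.
The use of spectral flow for domain walls is suggested in the introduction of~\cite{FFMOYY}, and our cut-off argument is a simple form of Witten localisation~\cite{Witten82}, by which the case $r = 0$ is treated in~\cite[Proposition 9]{FFMOYY}.
What we add is the observation that the transmission conditions built from the \emph{massless} operator contribute a non-negative boundary term, independent of the mass, to the square of the \emph{domain-wall} operator.
This is the identity~\eqref{eq: near the wall}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Transmission conditions}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

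This section contains the estimates.
We will use one identity twice: with $m = 0$ it yields the self-adjointness of $D_r$, and with $m$ large it excludes zero modes.

We write $\norm{\cdot}$ and $\ip{\cdot}{\cdot}$ for the norm and inner product of $L^2(X;S)$.
Let
\[
  W := H^1(X_+;S) \oplus H^1(X_-;S) \subset L^2(X;S).
\]
Differential operators act on $W$ separately on the two sides of $Y$.
A section $\phi \in W$ has two traces $\phi(\pm 0)$ in $H^{1/2} := H^{1/2}(Y;\C^2 \otimes E)$.
The $L^2$-inner product on $Y$, and its extension to $H^{-1/2} \times H^{1/2}$, are denoted by $\ip{\cdot}{\cdot}_Y$.
The operator $J$ is a self-adjoint involution, and it is bounded on $H^{1/2}$ because this space is the domain of $\abs{B}^{1/2}$.
Both $B$ and $J$ commute with $\Gamma$ and anti-commute with $c$ and $\epsilon$.

For $r \in [0,1]$, let $D_r$ be the operator $D$ with domain
\[
  W_r := \big\{ \phi \in W \bigm| \phi(\pm 0) = (1 \pm rJ)v \text{ for some } v \in H^{1/2} \big\}.
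\]
Here $v$ is necessarily the mean of the two traces.
Thus, $W_0 = H^1(X;S)$, and $D_0$ is the usual self-adjoint realisation of $D$.
At the other end, $W_1$ is defined by the two independent conditions $J\phi(\pm 0) = \pm \phi(\pm 0)$.
For every $r$, the grading $\Gamma_S$ preserves $W_r$ and anti-commutes with $D_r$.

\begin{lemma}\label{lemma: symmetric}
  The operator $D_r$ is symmetric.
\end{lemma}
\begin{proof}
  Let $\phi, \psi \in W_r$ have mean traces $v, w$.
  Green's formula reads
  \[
    \ip{D\phi}{\psi} - \ip{\phi}{D\psi} = \ip{c\phi(-0)}{\psi(-0)}_Y - \ip{c\phi(+0)}{\psi(+0)}_Y.
  \]
  Since $(1 \pm rJ)c(1 \pm rJ) = (1-r^2)c$, both inner products on the right are equal to $(1-r^2)\ip{cv}{w}_Y$.
\end{proof}

\begin{lemma}\label{lemma: identities}
  Let $m \ge 0$, and let $\phi \in W_r$ have mean trace $v$.
  If $\phi$ has compact support in the collar, then
  \begin{equation}\label{eq: near the wall}
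    \norm{(D + m\kappa\Gamma_S)\phi}^2 = \norm{(\partial_u + m\kappa\epsilon)\phi}^2 + \norm{B\phi}^2 + 4r\ip{\abs{B}v}{v}_Y.
  \end{equation}
  If instead $\phi(\pm 0) = 0$, then
  \begin{equation}\label{eq: off the wall}
    \norm{(D + m\kappa\Gamma_S)\phi}^2 = \norm{D\phi}^2 + m^2\norm{\phi}^2.
  \end{equation}
\end{lemma}
\begin{proof}
  On the collar, $D + m\kappa\Gamma_S = c(\partial_u + m\kappa\epsilon - B)$, and $c$ is unitary.
  So the left-hand side of~\eqref{eq: near the wall} is
  \[
    \norm{(\partial_u + m\kappa\epsilon)\phi}^2 + \norm{B\phi}^2 - 2m\realpart\ip{\kappa\epsilon\phi}{B\phi} - 2\realpart\ip{\partial_u\phi}{B\phi}.
  \]
  The third term vanishes, since $\epsilon B$ is skew-adjoint on each slice $\{u\} \times Y$.
  Integrating $\partial_u\ip{B\phi}{\phi}_Y$ over $u < 0$ and over $u > 0$, we find that the last term is
  \[
    -2\realpart\ip{\partial_u\phi}{B\phi} = \ip{B\phi(+0)}{\phi(+0)}_Y - \ip{B\phi(-0)}{\phi(-0)}_Y.
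  \]
  This holds first for sections smooth on each side, and then by density for all sections in $W$ with compact support in the collar.
  It remains to note that $B(1+rJ)^2 - B(1-rJ)^2 = 4r\abs{B}$.

  If $\phi(\pm 0) = 0$, then $\kappa\Gamma_S\phi$ also lies in $W_r$, and $D(\kappa\Gamma_S\phi) = -\kappa\Gamma_S D\phi$.
  Lemma~\ref{lemma: symmetric} gives $\realpart\ip{D\phi}{\kappa\Gamma_S\phi} = 0$, and~\eqref{eq: off the wall} follows.
\end{proof}

To combine these identities, let $\theta := \min\{\abs{u}, \pi/2\}$ on the collar and $\theta := \pi/2$ elsewhere, and put
\[
  \beta_0 := \cos\theta, \qquad \beta_1 := \sin\theta.
\]
These functions are Lipschitz.
For $\phi \in W_r$, the section $\beta_0\phi \in W_r$ has compact support in the collar, while $\beta_1\phi$ and $(1-\beta_0)\phi$ have zero traces.
With a prime denoting $\partial_u$, we have
\begin{equation}\label{eq: cut-off}
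  D(\beta_j\phi) = \beta_j D\phi + \beta_j' c\phi, \qquad \abs{\beta_0'} \le \beta_1, \qquad \abs{\beta_1'} \le \beta_0.
\end{equation}

\begin{proposition}\label{proposition: self-adjoint}
  Each $D_r$ is self-adjoint with compact resolvent, and $r \mapsto (D_r + i)^{-1}$ is norm continuous on $[0,1]$.
\end{proposition}
\begin{proof}
  The constants $C$ below are independent of $r$.
  Let $\phi \in W_r$.
  By~\eqref{eq: near the wall} with $m = 0$ and the ellipticity of $A$, we have $\norm{\beta_0\phi}_W \le C\norm{D(\beta_0\phi)}$.
  The elliptic estimate on the closed manifold $X$ applies to $(1-\beta_0)\phi \in H^1(X;S)$.
  Adding the two estimates and using~\eqref{eq: cut-off} and Lemma~\ref{lemma: symmetric}, we get
  \begin{equation}\label{eq: a priori}
    \norm{\phi}_W \le C \big( \norm{D\phi}^2 + \norm{\phi}^2 \big)^{1/2} = C\norm{(D \pm i)\phi}.
  \end{equation}

  The space $W_r$ is the kernel of the bounded map $b_r \colon W \to H^{1/2}$ given by
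  \[
    b_r\phi := \phi(+0) - \phi(-0) - rJ\big( \phi(+0) + \phi(-0) \big).
  \]
  Choose a bounded extension operator $e \colon H^{1/2} \to W$ with $(eg)(\pm 0) = \pm g/2$, so that $b_r e = 1$ for all $r$.
  Applying~\eqref{eq: a priori} to $\phi - eb_r\phi$, we see that the operators
  \[
    T_r^{\pm} := (D \pm i, b_r) \colon W \to L^2(X;S) \oplus H^{1/2}
  \]
  satisfy $\norm{\phi}_W \le C\norm{T_r^{\pm}\phi}_{L^2 \oplus H^{1/2}}$ for all $\phi \in W$.
  They depend affinely on $r$, and $T_0^{\pm}$ is bijective because $D_0$ is self-adjoint and $b_0$ is onto.
  If $T_r^{\pm}$ is bijective, its inverse has norm at most $C$, so a Neumann series inverts $T_{r'}^{\pm}$ for all $r'$ within a fixed distance of $r$.
  Hence, all $T_r^{\pm}$ are bijective.

  In particular, $D_r \pm i$ are onto, so $D_r$ is self-adjoint.
  The resolvent $f \mapsto (T_r^+)^{-1}(f,0)$ is norm continuous in $r$ as a map into $W$, and $W$ embeds compactly in $L^2(X;S)$.
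\end{proof}

\begin{proposition}\label{proposition: no zero modes}
  If $m > 1/\lambda_A$, then $D_r + m\kappa\Gamma_S$ is invertible for every $r \in [0,1]$.
\end{proposition}
\begin{proof}
  The operator $H := D_r + m\kappa\Gamma_S$ is self-adjoint with compact resolvent, so it suffices to show that it is injective.
  Suppose that $H\phi = 0$.
  Then $H(\beta_j\phi) = \beta_j' c\phi$.
  By~\eqref{eq: near the wall}, \eqref{eq: off the wall}, and~\eqref{eq: cut-off}, we have
  \[
    \lambda_A\norm{\beta_0\phi} \le \norm{H(\beta_0\phi)} \le \norm{\beta_1\phi}
    \qquad\text{and}\qquad
    m\norm{\beta_1\phi} \le \norm{H(\beta_1\phi)} \le \norm{\beta_0\phi}.
  \]
  Since $m\lambda_A > 1$, both $\beta_0\phi$ and $\beta_1\phi$ vanish, and so does $\phi$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The main theorem}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

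\subsection{Spectral flow}

We call a family of self-adjoint operators with compact resolvent \emph{continuous} if the resolvents at $-i$ are norm continuous.
A continuous path $\{H_t\}$ with invertible endpoints has a spectral flow $\SF\{H_t\} \in \mathbb{Z}$, the net number of eigenvalues that pass from negative to positive.
We need the following properties; see~\cite[Theorem 1.1 and Section 2.1]{BLP}.
\begin{enumerate}
  \item The spectral flow is additive under direct sums and vanishes on paths of invertible operators. In finite dimensions, it is the increase in the number of positive eigenvalues.
  \item It is invariant under continuous homotopies during which the endpoints remain invertible.
\end{enumerate}

Recall that $\kappa_t$ equals $t$ on $X_+$ and $-1$ on $X_-$, where $-1 \le t \le 1$.
The family $D_r + m\kappa_t\Gamma_S$ is continuous in $(r,t)$ by Proposition~\ref{proposition: self-adjoint}, since
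\[
  (D_r + V + i)^{-1} = (D_r + i)^{-1} \big( 1 + V(D_r + i)^{-1} \big)^{-1}
\]
for any bounded self-adjoint $V$.
All spectral flows below are taken with respect to $t$.

\subsection{The decoupled operator}

We first evaluate the upper edge of the square.

\begin{proposition}\label{proposition: index}
  For any $m > 0$, we have $\SF\{D_1 + m\kappa_t\Gamma_S\} = \APSindex(D|_{X_+})$.
\end{proposition}
\begin{proof}
  We have $D_1 = L_+ \oplus L_-$, where $L_{\pm}$ is the operator $D$ on $X_{\pm}$ with the boundary condition $J\phi(\pm 0) = \pm\phi(\pm 0)$.
  Accordingly,
  \[
    D_1 + m\kappa_t\Gamma_S = (L_+ + tm\Gamma_S) \oplus (L_- - m\Gamma_S).
  \]
  The squares of the summands are $L_+^2 + t^2m^2$ and $L_-^2 + m^2$.
  Thus, the second summand is invertible, and the first is invertible for all $t$ on the invariant subspace $(\Ker L_+)^{\perp}$.
  On the finite-dimensional space $\Ker L_+$, the path is $tm\Gamma_S$.
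  Hence, the spectral flow is the trace of $\Gamma_S$ on $\Ker L_+$.

  To identify $\Ker L_+$ with the space $K$ in~\eqref{eq: index}, we check that each $\phi \in \Ker L_+$ is smooth.
  Since $\phi(+0) \in H^{1/2}$ lies in the positive spectral subspace of $B$, the section $e^{uB}\phi(+0)$ on $(-4,0] \times Y$ is of class $H^1$.
  It extends $\phi$ to a solution of $D\phi = 0$ on an open neighbourhood of $X_+$, and interior regularity applies.
\end{proof}

\subsection{Eta invariants}

We turn to the lower edge.
Let $\{H_t\}_{0 \le t \le 1}$ be a smooth path of self-adjoint elliptic differential operators of order one on $X$, with smooth coefficients and invertible endpoints.
The variational formula for the eta invariant (\cite[Sections 2 and 7]{APS3}, \cite[Theorem 1.13.2]{Gilkey}) states that
\[
  \eta(H_1) - \eta(H_0) = 2\SF\{H_t\} - \frac{2}{\sqrt{\pi}} \int_0^1 a(t) \,dt,
\]
where $a(t)$ is the coefficient of $\tau^{-1/2}$ in the expansion of $\Tr\big( \dot{H}_t e^{-\tau H_t^2} \big)$ as $\tau \to 0$.
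When $\dot{H}_t$ is a bundle endomorphism, this expansion contains only the powers $\tau^{j - (\dim X)/2}$ with $j = 0, 1, 2, \dots$ \cite[Lemma 1.8.2]{Gilkey}.
As $\dim X$ is even, we then have $a(t) = 0$ and
\begin{equation}\label{eq: variation}
  \eta(H_1) - \eta(H_0) = 2\SF\{H_t\}.
\end{equation}

Now let $m > 1/\lambda_A$, so that $H := D_0 + m\kappa\Gamma_S$ is invertible.
Because $\kappa$ jumps, $\eta(D + m\kappa\Gamma_S)$ is defined in~\cite[Section 3.5]{FFMOYY} as $\eta(D + V)$, where $V$ is a smooth self-adjoint endomorphism of $S$ close to $m\kappa\Gamma_S$.
The closeness we need is that $f := V - m\kappa\Gamma_S$ satisfy
\begin{equation}\label{eq: smoothing}
  \norm{fH^{-1}}_{L^2 \to L^2} < 1.
\end{equation}
Since $H^{-1}$ maps $L^2$ boundedly to $H^1$, the H\"older and Sobolev inequalities with $q := \dim X + 1$ give
\[
  \norm{fH^{-1}}_{L^2 \to L^2} \le C\norm{f}_{L^q} \le C\norm{f}_{L^{\infty}}^{1-2/q}\norm{f}_{L^2}^{2/q}.
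\]
So~\eqref{eq: smoothing} holds for $V = m\kappa^{\mathrm{sm}}\Gamma_S$ whenever $\kappa^{\mathrm{sm}} \colon X \to [-1,1]$ is smooth and close enough to $\kappa$ in $L^2$.
These are the smoothings with which the eta invariant is evaluated in~\cite{FFMOYY}.
The next proposition shows, in particular, that the choice does not matter.

\begin{proposition}\label{proposition: eta}
  Let $m > 1/\lambda_A$.
  For any smooth self-adjoint endomorphism $V$ satisfying~\eqref{eq: smoothing}, we have
  \[
    \SF\{D_0 + m\kappa_t\Gamma_S\} = \frac{\eta(D + V) - \eta(D - m\Gamma_S)}{2}.
  \]
\end{proposition}
\begin{proof}
  The path on the left is the line segment from $D_0 - m\Gamma_S$ to $H$.
  By~\eqref{eq: smoothing}, the operator $H + sf = (1 + sfH^{-1})H$ is invertible for $0 \le s \le 1$.
  Moving the endpoint along these operators, we see that the segment from $D_0 - m\Gamma_S$ to $H + f = D_0 + V$ has the same spectral flow.
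  The latter segment has smooth coefficients, and~\eqref{eq: variation} applies to it.
\end{proof}

\subsection{Main theorem}

\begin{theorem}\label{theorem: main}
  Suppose that $\Ker A = \{0\}$, and let $\lambda_A$ be the least eigenvalue of $\abs{A}$.
  Then
  \[
    \APSindex(D|_{X_+}) = \frac{\eta(D + m\kappa\Gamma_S) - \eta(D - m\Gamma_S)}{2}
  \]
  for every $m > m_0 := 1/\lambda_A$.
\end{theorem}
\begin{proof}
  Consider the continuous family $D_r + m\kappa_t\Gamma_S$ for $(r,t) \in [0,1] \times [-1,1]$.
  It is invertible at $t = -1$, where its square is $D_r^2 + m^2$, and at $t = 1$ by Proposition~\ref{proposition: no zero modes}.
  Homotopy invariance gives
  \begin{equation}\label{eq: homotopy}
    \SF\{D_1 + m\kappa_t\Gamma_S\} = \SF\{D_0 + m\kappa_t\Gamma_S\}.
  \end{equation}
  By Propositions~\ref{proposition: index} and~\ref{proposition: eta}, this is the asserted formula.
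\end{proof}

\begin{remark}
  The parity of $\dim X$ entered only through~\eqref{eq: variation}.
  By~\eqref{eq: homotopy} and Proposition~\ref{proposition: index}, the equality $\APSindex(D|_{X_+}) = \SF\{D_0 + m\kappa_t\Gamma_S\}$ holds for $m > 1/\lambda_A$ in every dimension.
\end{remark}

\begin{remark}
  Other wall profiles, as in~\cite[Remark 13]{FFMOYY}, can be handled in the same way.
  Let $\mu$ be a bounded real function that depends only on $u$ in the collar and equals constants $\pm m_{\pm}$ on $X_{\pm} \setminus ((-2,2) \times Y)$, with $m_{\pm} > 1/\lambda_A$.
  The identity~\eqref{eq: near the wall} holds with $\mu$ in place of $m\kappa$, since its proof never differentiates the mass.
  Replacing $\abs{u}$ by $\max\{\abs{u} - 2, 0\}$ in the definition of $\theta$, the proof of Proposition~\ref{proposition: no zero modes} shows that $D_0 + \mu\Gamma_S$ is invertible.
  Such profiles form a convex set, so the spectral flow from $D_0 - m\Gamma_S$ to $D_0 + \mu\Gamma_S$ does not depend on $\mu$.
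  Thus, $m\kappa$ may be replaced by $\mu$ in Theorem~\ref{theorem: main}.
\end{remark}

\end{document}
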